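\documentclass{elsarticle}
\usepackage{amssymb}
\usepackage{amsmath}

\begin{document}

\begin{frontmatter}

\title{On the growth law of a circular domain on a two-dimensional substrate beyond the quasi-static approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A solid domain formed by chemical vapor deposition (CVD) grows by capturing species that diffuse on the substrate and desorb from it.
The growth laws available for a circular domain with finite attachment kinetics rest on approximations whose error is unknown.
Here, the full moving-boundary problem is treated by comparison principles.
First, the size divided by time is proved to decrease, and the area divided by time to increase, throughout the growth.
Then, the growth rate is bounded from both sides by Bessel-function expressions in which the desorption rate is corrected by a multiple of the inverse time.
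The bounds yield a closed-form growth law whose relative error is at most $2/[\ln(1/\epsilon)-1]$ for all times, attachment velocities and desorption rates, where $\epsilon\le10^{-3}$ is the excess surface concentration relative to that of the solid.
The quasi-static law has no such uniform bound.
In addition, the late-stage growth law and the exact condition for the crossover from reaction- to diffusion-limited growth are obtained for every $\epsilon<1$.
\end{abstract}

\end{frontmatter}

\section{Introduction}
\label{sec:I}

Large-area monolayer graphene is commonly grown on Cu by chemical vapor deposition (CVD).~\cite{Li,Tetlow}
The growth of individual domains can be followed experimentally, and it is summarized by a rate constant, which is either the size or the area of a domain divided by time.~\cite{Kim,Terasawa,Kato}
Activation energies are extracted from such constants.
It is therefore necessary to know how the domain radius $R$ depends on the time $t$, and how accurate the assumed dependence is.

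In the theory of Burton, Cabrera, and Frank (the BCF model), the diffusion field is computed as if the domain boundary were at rest.~\cite{BCF}
This quasi-static approximation is usually retained when a finite attachment velocity is included.~\cite{Chernov}
The motion of the boundary has been treated exactly for straight steps in steady motion,~\cite{Mullins,Voigtlaender,Ghez} and by Frank for a circular domain with instantaneous attachment and no desorption.~\cite{Frank}
Without desorption, the moving-boundary (Stefan) problem with finite kinetics has also been studied by asymptotic methods,~\cite{Evans} and its well-posedness is known in one dimension.~\cite{Baker}

The closest earlier results are those of Seki, who considered desorption, finite attachment and boundary motion together.~\cite{Seki19,Seki21}
In Ref.~\cite{Seki19}, the concentration was assumed to depend on position and time only through $r/R(t)$, which gives an equation for the growth rate in terms of Kummer's function.
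The assumption is not exact, because the coefficients of the reduced equation depend on $R(t)$.
In Ref.~\cite{Seki21}, a logarithmic approximation to that equation was used to predict a crossover from $R\propto t$ to $R^2\propto t$ for domains smaller than the diffusion length.
Its agreement with the BCF model was taken as a justification of the quasi-static approximation.
Neither work estimates the error with respect to the solution of the original equations.

In this work, the same equations are studied without either approximation and without any restriction on the domain size.
The local growth exponent is shown to lie between $1/2$ and $1$ at all times [Eq.~(\ref{eq:mono})].
The growth rate is enclosed between two explicit expressions [Eqs.~(\ref{eq:series}) and (\ref{eq:bounds})].
The main result is a closed-form growth law with an error bound that is independent of time and of all the rate parameters [Eqs.~(\ref{eq:T}) and (\ref{eq:main})].
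The quasi-static approximation is proved to be accurate for small supersaturation once the growth time is much longer than the lifetime of the adsorbed species; its error is otherwise not uniformly bounded.
Finally, the late-stage law and the condition for the crossover to occur are derived [Eqs.~(\ref{eq:late}) and (\ref{eq:criterion})].

\section{Domain-growth rate with a moving boundary}
\label{sec:II}

\subsection{Model}

The concentration $C(r,t)$ of the adsorbed species outside the domain obeys~\cite{Seki19,Seki21}
\begin{align}
\frac{\partial C}{\partial t}&=\frac{D}{r}\frac{\partial}{\partial r}\left(r\frac{\partial C}{\partial r}\right)-k_d\,(C-C_\infty), && r>R(t),
\label{eq:C}\\
D\frac{\partial C}{\partial r}&=\kappa\,(C-C_{\rm e})=(\rho-C)\frac{dR}{dt}, && r=R(t).
\label{eq:Cbc}
\end{align}
Here, $D$ is the diffusion constant, $k_d\ge0$ the desorption rate, $k_dC_\infty$ the deposition rate, $C_{\rm e}$ the equilibrium concentration, and $\rho$ the density of the solid.
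The attachment velocity $\kappa>0$ equals $\kappa_{\rm i}/2$ in the notation of Ref.~\cite{Seki21}, and the diffusion length is $x_{\rm D}=\sqrt{D/k_d}$.
Initially, $C=C_\infty$, and $R(0)=0$ unless stated otherwise.
We assume $C_{\rm e}<C_\infty<\rho$ and define
\begin{align}
\epsilon=\frac{C_\infty-C_{\rm e}}{\rho-C_{\rm e}}\in(0,1),\qquad
w=\frac{C_\infty-C}{C_\infty-C_{\rm e}},\qquad W(t)=w(R(t),t).
\end{align}
The derivations are written in units with $D=1$; equations in which $D$ or $x_{\rm D}$ appears are in the original units.
With subscripts for partial derivatives and $v=dR/dt$, the problem reads
\begin{align}
w_t&=w_{rr}+w_r/r-k_dw, && r>R(t),
\label{eq:w}\\
-w_r+\kappa w&=\kappa, && r=R(t),
\label{eq:robin}\\
v&=F(W)\equiv\frac{\epsilon\kappa(1-W)}{1-\epsilon+\epsilon W}.
\label{eq:v}
\end{align}
The function $F$ is strictly decreasing, and $v_0\equiv F(0)=\epsilon\kappa/(1-\epsilon)$.

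By a solution we mean a continuously differentiable $R$, positive for $t>0$, and a function $w$ that is smooth for $r>R(t)$, with $w$ and $w_r$ continuous up to the boundary for $t>0$.
We require that $w\to0$ uniformly as $t\to0$, and also as $r\to\infty$ on bounded time intervals.
Integrations up to the boundary are carried out by stopping a small distance away from it and taking the limit, in which only $w$ and $w_r$ appear.

The following maximum principle is used repeatedly.
Suppose that $f_t\ge f_{rr}+af_r-a_0f$ with $a_0\ge0$ for $r>R(t)$ and $0<t\le t_1$, and that the lower limits of $f$ as $t\to0$ and as $r\to\infty$ are uniformly nonnegative.
If either $f\ge0$ or $-f_r+\kappa f\ge0$ at each boundary point, then $f\ge0$ everywhere.
Indeed, a negative minimum of $e^{-t}f$ would violate the differential inequality at an interior point, and the boundary inequality at a boundary point.

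In the frame $\xi=r-R(t)$ moving with the boundary, Eq.~(\ref{eq:w}) becomes
\begin{align}
\mathcal{L}w\equiv w_t-w_{\xi\xi}-\left(v+\frac{1}{R+\xi}\right)w_\xi+k_dw=0.
\label{eq:moving}
\end{align}
In \ref{app:A}, a solution is shown to exist for all times and for any initial radius, and every solution is shown to satisfy
\begin{align}
0\le w\le\bar w(\xi,t)<1,\qquad w_r\le0,\qquad 0<F(\bar w(0,t))\le v\le v_0,
\label{eq:apriori}
\end{align}
where
\begin{align}
\bar w(\xi,t)=\mathrm{erfc}\left(\frac{\xi}{2\sqrt t}\right)-e^{\kappa\xi+\kappa^2t}\,\mathrm{erfc}\left(\frac{\xi}{2\sqrt t}+\kappa\sqrt t\right).
\end{align}
Moreover, $W>0$ for $t>0$, since otherwise Eq.~(\ref{eq:robin}) would make $w$ negative near the boundary.

\subsection{Size vs.\ area}
\label{sec:mono}

Let $(w,R)$ be a solution with $R(0)=0$, and let $(\tilde w,\tilde R)$ be any solution with the same parameters and $\tilde R(0)=R_0\ge0$.
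For $0<\lambda<1$, the pair $\hat w(r,t)=w(\lambda r,\lambda^2t)$, $\hat R(t)=R(\lambda^2t)/\lambda$ is a solution for the parameters $\lambda\kappa$ and $\lambda^2k_d$.
We first show that
\begin{align}
\tilde R(t)>R(\lambda^2t)/\lambda\qquad(t>0).
\label{eq:comp1}
\end{align}

For this purpose, cumulative masses are compared, which is a standard device for diffusion equations.~\cite{Vazquez}
The appropriate density here is that of the vacancies, $h=(\rho-C)/(\rho-C_{\rm e})=1-\epsilon+\epsilon w$.
At the boundary, Eqs.~(\ref{eq:robin}) and (\ref{eq:v}) give
\begin{align}
h_r+vh=0,\qquad v=\kappa\,(1/h-1).
\label{eq:h}
\end{align}
Because of the first relation, the boundary terms cancel in the time derivative of $N(r,t)=\int_{R(t)}^r h(s,t)\,s\,ds$, and
\begin{align}
N_t=N_{rr}-\frac{N_r}{r}-k_dE,\qquad
E=\epsilon\int_R^r ws\,ds=N-\frac{1-\epsilon}{2}(r^2-R^2)\ge0.
\end{align}
Equation~(\ref{eq:comp1}) holds for small $t$, because $\hat v(0)=\lambda v_0<\tilde v(0)$.
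Suppose that $\hat R$ first reaches $\tilde R$ at $t_1>0$, so that $\hat v(t_1)\ge\tilde v(t_1)$.
For $t\le t_1$ and $r>\tilde R(t)$, the difference $f=\hat N-\tilde N$ satisfies
\begin{align}
f_t-f_{rr}+\frac{f_r}{r}\ge k_d(\tilde E-\hat E)
=-k_df+k_d\frac{1-\epsilon}{2}(\tilde R^2-\hat R^2)\ge-k_df.
\end{align}
On $r=\tilde R(t)$, we have $f=\hat N\ge0$.
In addition, $f\ge-\epsilon\int_{\tilde R}^\infty\tilde ws\,ds$, and by Eq.~(\ref{eq:apriori}) this integral is bounded and vanishes as $t\to0$.
The maximum principle applies to $f+\eta r^2$ for every $\eta>0$, and hence $f\ge0$.
At $t_1$, $f$ vanishes on the common boundary, so that $f_r\ge0$ and $\hat h\ge\tilde h$ there.
The second relation in Eq.~(\ref{eq:h}) then gives $\hat v(t_1)\le\lambda\tilde v(t_1)<\tilde v(t_1)$, which is a contradiction.
This proves Eq.~(\ref{eq:comp1}).

The choice $\tilde R=R$ shows that $R^2/t$ is strictly increasing.
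The limit $\lambda\to1$ gives $\tilde R\ge R$.
For $R_0=0$, the roles of the two solutions can be exchanged, and so the solution is unique.

Next, we show that
\begin{align}
\tilde v(t+\tau)<v(t)\qquad(t\ge0,\ \tau>0).
\label{eq:comp2}
\end{align}
Let each solution be written in its own moving frame, and put $f(\xi,t)=\tilde w(\xi,t+\tau)-w(\xi,t)$.
Then $f_\xi=\kappa f$ at $\xi=0$, and
\begin{align}
\mathcal{L}f=\left[\tilde v(t+\tau)-v(t)+\frac{1}{\tilde R(t+\tau)+\xi}-\frac{1}{R(t)+\xi}\right]\tilde w_\xi .
\label{eq:Lf}
\end{align}
Initially, $f\ge0$ and $f(0,0)=\tilde W(\tau)>0$.
Suppose that $f(0,t)$ first vanishes at $t_1$.
Up to that time, $\tilde v(t+\tau)\le v(t)$ by Eq.~(\ref{eq:v}).
Since $\tilde R(t+\tau)\ge R(t)$ and $\tilde w_\xi\le0$, we obtain $\mathcal{L}f\ge0$, and hence $f\ge0$.
By the strong maximum principle and the boundary point lemma,~\cite{Protter} a nonnegative supersolution that is not identically zero at the preceding times has a strictly positive inward derivative at a boundary zero.
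This contradicts $f_\xi(0,t_1)=\kappa f(0,t_1)=0$.
Thus, $f(0,t)>0$ for all $t$, which is Eq.~(\ref{eq:comp2}).

The choice $\tilde R=R$ shows that $v$ strictly decreases and $W$ strictly increases.
Therefore, for all values of the parameters and all $t>0$,
\begin{align}
\frac{R}{t}\ \text{strictly decreases},\qquad
\frac{R^2}{t}\ \text{strictly increases},\qquad
\frac12\le n\equiv\frac{d\ln R}{d\ln t}<1.
\label{eq:mono}
\end{align}
Neither of the two rate constants is constant over any time interval, and they drift in opposite directions.
The limit $\tau\to0$ in Eq.~(\ref{eq:comp2}) also gives $R\le\tilde R\le R+R_0$.
A nonzero initial radius thus changes the results below by no more than that radius.

\subsection{Bounds on the growth rate}

Equation~(\ref{eq:v}) can be rewritten exactly as a sum of two resistances,
\begin{align}
\frac{\epsilon}{v}=\frac{1-\epsilon}{\kappa}+\frac{R\,\zeta}{D},\qquad
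\zeta(t)=-\left.\frac{w}{r\,w_r}\right|_{r=R(t)} .
\label{eq:series}
\end{align}
All the history of the growth is contained in the dimensionless diffusion resistance $\zeta$.
We define
\begin{align}
p=\frac{R^2}{Dt},\qquad q=\frac{k_dR^2}{D},\qquad Z(x)=\frac{K_0(x)}{xK_1(x)},
\end{align}
where $K_0$ and $K_1$ are modified Bessel functions.
The quasi-static approximation amounts to $\zeta=Z(\sqrt q)$.
In \ref{app:B}, it is shown that $Z$ decreases, $xZ$ increases, and
\begin{gather}
\ln(1+1/x)\le Z(x)<1/x,\qquad
Z(x_1)-Z(x_2)\le\ln(x_2/x_1)\quad(x_1\le x_2),
\label{eq:Zprop}\\
\tfrac12e^{p/4}E_1(p/4)\le Z\big(\sqrt{e^{-\gamma}p}\,\big),
\label{eq:ZF}
\end{gather}
where $E_1$ is the exponential integral and $\gamma$ is Euler's constant.

An upper bound on $\zeta$ is obtained as follows.
Let $\Phi(r,t)$ be either the BCF profile $K_0(\sqrt{k_d}\,r)$, when $k_d>0$, or Frank's profile $E_1(r^2/4t)$.~\cite{Frank}
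Both are positive and satisfy $\Phi_t\ge\Phi_{rr}+\Phi_r/r-k_d\Phi$.
Because $R$ and $R^2/t$ increase, $\Phi(R(t),t)$ decreases with time, whereas $W$ increases.
For any $t_1>0$, the function
\begin{align}
f=W(t_1)\frac{\Phi(r,t)}{\Phi(R(t_1),t_1)}-w(r,t)
\end{align}
is therefore nonnegative on the boundary for $t\le t_1$, and hence everywhere.
It vanishes at $(R(t_1),t_1)$, so that $f_r\ge0$ and $\zeta\le-\Phi/(r\Phi_r)$ at that point.
The two profiles give $\zeta\le Z(\sqrt q)$ and $\zeta\le\frac12e^{p/4}E_1(p/4)$, and the latter is bounded by Eq.~(\ref{eq:ZF}).

For the opposite bound, the scaling variable $y=r/R(t)$ of Ref.~\cite{Seki19} is used to construct a subsolution.
With $x_+=\sqrt{q+3p}$, let
\begin{align}
\varphi(y,t)=e^{-p(y^2-1)/2}\frac{K_0(x_+y)}{K_0(x_+)},\qquad
\Lambda=-\varphi_y(1,t)=p+\frac{1}{Z(x_+)},
\end{align}
and $\underline w=A\varphi$, where $A=\kappa R/(\kappa R+\Lambda)$.
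This choice of $A$ makes $\underline w$ satisfy Eq.~(\ref{eq:robin}).
Differentiation and the Bessel equation give
\begin{align}
\varphi_{yy}+\frac{\varphi_y}{y}+py\varphi_y
=\left(x_+^2-2p+px_+y\frac{K_1(x_+y)}{K_0(x_+y)}\right)\varphi\ge(q+p)\varphi .
\label{eq:phi}
\end{align}
Both $p$ and $x_+$ increase with time by Eq.~(\ref{eq:mono}), and so does $\Lambda$.
For $y\ge1$, we have
\begin{align}
x\,\frac{\partial}{\partial x}\ln\frac{K_0(xy)}{K_0(x)}=\frac{1}{Z(x)}-\frac{1}{Z(xy)}\le0,
\end{align}
so that $\varphi_t\le0$ at fixed $y$.
Since $A/R$ decreases and $n<1$, we also have $\dot A/A\le v/R\le1/t$.
With $\varphi_y<0$ and Eq.~(\ref{eq:phi}), it follows that
\begin{align}
\underline w_t\le\frac{A}{t}\,(\varphi-y\varphi_y)
=\frac{Ap}{R^2}\,(\varphi-y\varphi_y)
\le\underline w_{rr}+\frac{\underline w_r}{r}-k_d\underline w .
\end{align}
Furthermore, $\underline w\le A\le\kappa R/x_+\le\kappa\sqrt{t/3}$, and $\underline w\to0$ as $r\to\infty$.
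The maximum principle gives $w\ge\underline w$, and in particular $W\ge A$.
Since $W=\kappa R/(\kappa R+1/\zeta)$, this means that $1/\zeta\le\Lambda$.

Therefore, for all values of the parameters and all $t>0$,
\begin{align}
\left[p+\frac{1}{Z(x_+)}\right]^{-1}\le\zeta\le Z(x_-),
\label{eq:bounds}
\end{align}
where
\begin{align}
x_+^2=\frac{R^2}{D}\left(k_d+\frac3t\right),\qquad
x_-^2=\frac{R^2}{D}\max\left(k_d,\frac{e^{-\gamma}}{t}\right).
\end{align}
The lower bound can be simplified.
From $n\ge1/2$ and Eq.~(\ref{eq:series}), we have $p\le2Rv\le2\epsilon/\zeta$, and hence
\begin{align}
(1-2\epsilon)Z(x_+)\le\zeta\le Z(x_-).
\label{eq:bounds2}
\end{align}
Apart from the factor $1-2\epsilon$, the motion of the boundary acts only as an additional desorption rate of at most $3/t$.

The accuracy of the quasi-static approximation can now be stated.
Let $v_{\rm qs}$ be the velocity given by Eq.~(\ref{eq:series}) with $\zeta=Z(\sqrt q)$.
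Because $xZ$ increases, Eq.~(\ref{eq:bounds2}) gives, for $k_d>0$ and $\epsilon<1/2$,
\begin{align}
1\le\frac{v}{v_{\rm qs}}\le\frac{1}{1-2\epsilon}\left(1+\frac{3}{k_dt}\right)^{1/2}.
\label{eq:qs}
\end{align}
The approximation always underestimates the velocity, and it is accurate when $\epsilon\ll1$ and $k_dt\gg1$.
A small value of $\epsilon$ alone is not sufficient.
The quasi-static time needed to reach the radius $R$ is at least $R^2Z(\sqrt q)/(2\epsilon D)$, which diverges as $k_d\to0$, whereas by Eq.~(\ref{eq:apriori}) the true time stays bounded.

\subsection{Growth law in closed form}

The explicit dependence on time in Eq.~(\ref{eq:bounds2}) can be removed at the cost of a controlled error.
Let $\epsilon\le10^{-3}$, and define
\begin{align}
L=\ln\frac1\epsilon,\qquad \delta=\frac{2\epsilon}{L},\qquad x=\sqrt{q+\delta},\qquad b=\frac{(1-\epsilon)D}{\kappa R}.
\end{align}
We compare the exact quantity $Y=\epsilon/(Rv)=b+\zeta$ with $Y_*=b+Z(x)$, which depends on $R$ alone.
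The inequality $1/2\le n<1$ implies
\begin{align}
\epsilon/Y\le p\le2\epsilon/Y.
\label{eq:pY}
\end{align}

Since $x^2/x_-^2\le1+e^\gamma\delta/p$, Eqs.~(\ref{eq:Zprop}), (\ref{eq:bounds2}) and (\ref{eq:pY}) give
\begin{align}
Y-Y_*\le\frac12\ln\left(1+\frac{e^\gamma\delta}{p}\right)\le\frac{e^\gamma\delta Y}{2\epsilon}=\frac{e^\gamma}{L}\,Y .
\label{eq:Yup}
\end{align}

For the reverse inequality, put $u=Y/(1-2\epsilon)$ and $u_0=(L-1)/2$.
By Eq.~(\ref{eq:bounds2}), $u\ge b+Z(x_+)$, and therefore
\begin{align}
Y_*-u\le\tfrac12\max\left[0,\ \ln(x_+^2/x^2)\right].
\end{align}
If $u\ge u_0$, Eq.~(\ref{eq:pY}) and $L\ge\ln10^3$ give
\begin{align}
\frac{x_+^2}{x^2}\le\max\left(1,\frac{3p}{\delta}\right)\le\frac{6L}{(1-2\epsilon)(L-1)}<7.03,
\end{align}
so that $Y_*-u<0.98\le1.96\,u/(L-1)$.
If $u<u_0$, we use $u\ge Z(x_+)\ge\ln(1+1/x_+)$ together with Eq.~(\ref{eq:pY}) to obtain
\begin{align}
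\frac{3p}{x_+^2}\le\frac{6\epsilon\,u}{1-2\epsilon}\left(\frac{e^u-1}{u}\right)^2
\le\frac{u}{u_0}\,\frac{12}{e\,(1-2\epsilon)(L-1)}\le\frac34\,\frac{u}{u_0}.
\end{align}
In the second step, $(e^u-1)/u\le e^{u_0}/u_0$ and $\epsilon e^{2u_0}=1/e$ were used.
Since $x^2\ge x_+^2-3p$, convexity gives
\begin{align}
\ln\frac{x_+^2}{x^2}\le-\ln\left(1-\frac{3u}{4u_0}\right)\le\frac{u}{u_0}\ln4,
\end{align}
so that $Y_*-u\le u\ln4/(L-1)$.
In both cases, $Y_*/Y\le[1+1.96/(L-1)]/(1-2\epsilon)$.
The right-hand side is at most $1+2/(L-1)$, because $\epsilon(L+1)<0.02$.
Together with Eq.~(\ref{eq:Yup}) and $e^\gamma<2$, this proves
\begin{align}
\left|\frac{Y_*}{Y}-1\right|\le\frac{2}{L-1}.
\label{eq:YY}
\end{align}

The function $T(R)$ defined by $dT/dR=RY_*/\epsilon$ and $T(0)=0$ can be evaluated by using $(xK_1)'=-xK_0$:
\begin{align}
T(R)=\frac{(1-\epsilon)R}{\epsilon\kappa}+\frac{1}{\epsilon k_d}\ln\frac{\sqrt\delta\,K_1(\sqrt\delta)}{x\,K_1(x)},\qquad
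x=\left(\frac{R^2}{x_{\rm D}^2}+\delta\right)^{1/2}.
\label{eq:T}
\end{align}
For $k_d=0$, the second term is replaced by its limit $R^2Z(\sqrt\delta)/(2\epsilon D)$.
Along the exact solution, $dT(R(t))/dt=Y_*/Y$.
Therefore, integration of Eq.~(\ref{eq:YY}) gives the main result,
\begin{align}
\left|\frac{T(R(t))}{t}-1\right|\le\frac{2}{\ln(1/\epsilon)-1}
\qquad\text{for all } t>0,\ D>0,\ \kappa>0,\ k_d\ge0 .
\label{eq:main}
\end{align}
The function $T$ is convex, because $RZ(x)=(R/x)\,xZ(x)$ increases with $R$.
Its inverse is thus concave and vanishes at zero, so the same bound holds for $|R(t)/T^{-1}(t)-1|$.

Equation~(\ref{eq:T}) may be compared with the law of Ref.~\cite{Seki21}, which for small $\epsilon$ reads
\begin{align}
\epsilon t\approx\frac{R}{2\kappa}+\frac{R^2}{2D}\left(\ln\frac{2x_{\rm D}}{R}-\gamma\right).
\label{eq:seki}
\end{align}
There are three differences.
First, the kinetic term in Eq.~(\ref{eq:seki}) is too small by a factor of two, since the exact initial velocity is $v_0\approx\epsilon\kappa$.
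The factor arises when $R\,dR/dt$ is replaced by $R^2/(2t)$ in a regime where $R\propto t$.
Second, the logarithm does not grow without limit as $R/x_{\rm D}$ decreases.
It saturates at $Z(\sqrt\delta)\approx L/2$ for $R<x_{\rm D}\sqrt\delta$, where the depleted zone is limited by the elapsed time rather than by desorption.
Third, Eq.~(\ref{eq:T}) remains valid for $R>x_{\rm D}$.

The range of the area law also follows.
By Eqs.~(\ref{eq:YY}) and (\ref{eq:main}), $n$ differs from $n_*=T/(R\,dT/dR)$ by a relative error of order $1/L$.
At a radius $s\le R$, Eq.~(\ref{eq:Zprop}) shows that $Z$ exceeds its value at $R$ by at most $\ln(R/s)$.
Integration over $s$ then gives
\begin{align}
n_*=\frac12+\frac{2b+\theta}{4\,[\,b+Z(x)\,]},\qquad 0\le\theta\le1 .
\end{align}
The area is thus nearly proportional to time when $Z(x)$ is large compared with both $b$ and $1$.

\subsection{Late stage and crossover}

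In this subsection, $k_d>0$ and $\epsilon<1$ is arbitrary, except where Eq.~(\ref{eq:YY}) is used.
A straight step in steady motion~\cite{Mullins,Voigtlaender,Ghez} has the profile $w_\infty=W_\infty e^{-\mu\xi}$, where
\begin{align}
\mu^2-v_\infty\mu=k_d,\qquad W_\infty=\frac{\kappa}{\kappa+\mu},\qquad v_\infty=F(W_\infty).
\end{align}
Elimination of $v_\infty$ gives
\begin{align}
\frac{(1-\epsilon)\mu^2(\kappa+\mu)}{\kappa+(1-\epsilon)\mu}=k_d .
\label{eq:mu}
\end{align}
The left-hand side increases from $0$ to $\infty$, so there is a unique root $\mu>0$.
With $\nu=\mu-v_\infty=k_d/\mu$, these relations imply $\nu W_\infty=(1-\epsilon)v_\infty/\epsilon$.

The difference $f=w_\infty-w$ satisfies $f_\xi=\kappa f$ at $\xi=0$, and
\begin{align}
\mathcal{L}f=\left(v-v_\infty+\frac{1}{R+\xi}\right)\mu w_\infty .
\label{eq:Ld}
\end{align}
The argument following Eq.~(\ref{eq:Lf}) applies again and gives $f\ge0$ and $v>v_\infty$ at all times.
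To obtain the rate of convergence, we introduce
\begin{align}
I=\int_0^\infty e^{-\nu\xi}w\,d\xi\in\left[0,\frac1\nu\right],\qquad
J=-\int_0^\infty\frac{e^{-\nu\xi}w_\xi}{R+\xi}\,d\xi\in\left[0,\frac{1}{v_\infty t}\right].
\end{align}
Equation~(\ref{eq:moving}) is multiplied by $e^{-\nu\xi}$ and integrated by parts.
Using $\nu^2+v_\infty\nu=k_d$ and $\kappa(1-W)-vW=(1-\epsilon)v/\epsilon$, we find
\begin{align}
\dot I+J=\frac{1-\epsilon}{\epsilon}\,v-\nu W+\nu(v-v_\infty)I=B\,(v-v_\infty),
\label{eq:identity}
\end{align}
where $W_\infty-W$ has been expressed through Eq.~(\ref{eq:h}), and
\begin{align}
B=\frac{1-\epsilon}{\epsilon}+\nu I+\frac{\nu\kappa}{\epsilon(\kappa+v)(\kappa+v_\infty)}\ge\frac{1-\epsilon}{\epsilon}.
\end{align}
By Eq.~(\ref{eq:identity}), the integral of $v-v_\infty$ from $t/2$ to $t$ is bounded independently of $t$.
Since $v$ decreases, $v-v_\infty=O(1/t)$, and hence $R=v_\infty t+O(\ln t)$.

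The right-hand side of Eq.~(\ref{eq:Ld}) is at most $\mu(v-v_\infty+1/R)=O(1/t)$.
Let $m(t)$ solve $\dot m+k_dm=\mu(v-v_\infty+1/R)$ with $m(t_0)=1$ for some $t_0>0$.
The maximum principle gives $0\le f\le m=O(1/t)$.
Consequently, $I=I_\infty+O(1/t)$ with $I_\infty=W_\infty/(\mu+\nu)$, and $B=B_\infty+O(1/t)$.
The relations $\kappa/[\epsilon(\kappa+v_\infty)]=\mu W_\infty/v_\infty$ and $\mu+\nu+v_\infty=2\mu$ give
\begin{align}
v_\infty B_\infty=\mu\nu I_\infty\left(2+\frac{\mu+\nu}{\kappa+v_\infty}\right).
\end{align}
In addition,
\begin{align}
J=\frac{W-\nu I}{R}+O\left(\frac{1}{R^2}\right)=\frac{\mu I_\infty}{v_\infty t}+O\left(\frac{\ln t}{t^2}\right).
\end{align}
Equation~(\ref{eq:identity}) becomes $B_\infty(v-v_\infty)=\dot I+\mu I_\infty/(v_\infty t)+O(t^{-2}\ln t)$.
Therefore,
\begin{align}
R(t)=v_\infty t+\ell\ln(k_dt)+\text{const}+O\left(\frac{\ln t}{t}\right),\quad
\ell=\frac{\mu x_{\rm D}^2\,(\kappa+v_\infty)}{2\kappa+2D\mu+v_\infty}.
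\label{eq:late}
\end{align}
Logarithmic shifts caused by curvature are known in other free-boundary problems, where the front lags behind the planar one.~\cite{Du}
Here, the shift is positive, because a convex boundary collects more material than a straight one.
The exponent $n$ tends to $1$ both as $t\to0$ and as $t\to\infty$, so the area law can describe only an intermediate stage.

The crossover is defined, as in Ref.~\cite{Seki21}, by the condition that attachment and diffusion account for equal concentration drops.
This means $W=1/2$, or $\kappa R\zeta/D=1$.
Since $W$ increases strictly from $0$ to $W_\infty$, the crossover occurs at most once, and it occurs exactly when $\kappa>\mu$.
Substitution of $\kappa$ for $\mu$ on the left-hand side of Eq.~(\ref{eq:mu}) shows that the necessary and sufficient condition is
\begin{align}
\frac{\kappa^2}{Dk_d}>\frac{2-\epsilon}{2(1-\epsilon)} .
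\label{eq:criterion}
\end{align}
If this condition fails, the growth is reaction limited at all times.
At the crossover radius $R_c$, we have $Y=(2-\epsilon)\zeta$.
For $\epsilon\le10^{-3}$, Eq.~(\ref{eq:YY}) therefore gives
\begin{align}
\left|\frac{\kappa R_c}{D}\,Z\!\left(\sqrt{R_c^2/x_{\rm D}^2+\delta}\,\right)-1\right|\le\frac{4}{L-1}.
\end{align}
For negligible desorption, $R_c\approx2D/(\kappa L)$ to leading order in $L$, whereas the estimate of Ref.~\cite{Seki21} tends to zero in this limit.

For graphene on Cu, $\epsilon\approx2.5\times10^{-7}$ was used as an illustrative value in Ref.~\cite{Seki21}.
The bound in Eq.~(\ref{eq:main}) is then about $14\%$, whatever the lifetime $1/k_d$ may be, which is useful because the lifetime is hard to determine.
If the growth is known to have lasted at least 150 lifetimes, Eq.~(\ref{eq:qs}) guarantees the quasi-static velocity to within $1\%$.
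Equation~(\ref{eq:mono}) provides a test that needs no parameter values.
When time is measured from nucleation and the initial radius is negligible, an exponent below $1/2$ cannot be produced by this model.
Such an observation must be attributed to another effect, such as competition between domains.

\section{Conclusion}
\label{sec:III}

The growth of an isolated circular domain was analyzed with deposition, desorption, finite attachment kinetics and the motion of the boundary all retained.
The size divided by time always decreases, and the area divided by time always increases.
The diffusion resistance is enclosed, up to a factor $1-2\epsilon$, between the quasi-static resistances for the desorption rates $k_d+3/t$ and $\max(k_d,e^{-\gamma}/t)$.
This determines the error of the quasi-static assumption in the BCF model and shows that a small supersaturation alone does not justify it.

A single closed-form law describes the reaction-limited stage, the diffusion-limited stage with or without appreciable desorption, and the final linear stage.
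Its relative error vanishes as $\epsilon\to0$, uniformly in time and in the other parameters.
The late-stage law and the condition for the crossover were obtained without assuming that $\epsilon$ is small.

The results concern the model of Refs.~\cite{Seki19,Seki21}, in which the domain is fed only from the substrate side and the Gibbs--Thomson effect is absent.
The circular shape was imposed; its stability is a separate question.~\cite{LiRatzVoigt}
Within this model, the bounds allow the attachment velocity and the diffusion constant to be related to a measured growth curve with a known theoretical error.

\appendix

\section{Existence and a priori bounds}
\label{app:A}

For any solution, the maximum principle applied to $w$ and $1-w$ gives $0\le w\le1$, and hence $0\le v\le v_0$.
The function $\bar w$ solves $\bar w_t=\bar w_{\xi\xi}$ with the boundary condition (\ref{eq:robin}) and zero initial data, and $\bar w_\xi<0$.
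Thus, $\mathcal{L}\bar w\ge0$ and $w\le\bar w$.
It follows that $v$ belongs to the closed convex set $S$ of continuous functions on $[0,\infty)$ with $F(\bar w(0,t))\le v(t)\le v_0$.

Conversely, let $v\in S$ be given, put $R=R_0+\int_0^tv\,dt$, and consider the linear problem (\ref{eq:robin}), (\ref{eq:moving}).
Its solution is unique by the maximum principle.
To construct it, the right-hand side of Eq.~(\ref{eq:robin}) is replaced by $\kappa\chi(t)$, where $\chi$ is smooth and nondecreasing, with $\chi=0$ for $t\le\eta$ and $\chi=1$ for $t\ge2\eta$.
We set $w=0$ for $t\le\eta$.
For $t\ge\eta$, the coefficients are bounded and the data are compatible.
Linear parabolic theory~\cite{LSU,Lieberman} then provides a solution with $w_t$ and $w_{\xi\xi}$ locally in $L^4$ up to the boundary.
It also bounds the local H\"older norms of $w$ and $w_\xi$ in terms of the local supremum of $w$, the coefficients and the boundary data.

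The maximum principle gives $0\le w\le\min(\chi,\bar w)$.
The function $g=-w_r$ therefore equals $\kappa(\chi-w)\ge0$ on the boundary.
It vanishes at $t=\eta$ and at infinity, and it satisfies $g_t=g_{rr}+g_r/r-(k_d+r^{-2})g$, so that $g\ge0$.
On compact time intervals in $(0,\infty)$, the H\"older bounds are uniform in small $\eta$ and in $v\in S$.
A subsequence thus converges as $\eta\to0$ to the solution of the linear problem, which satisfies $0\le w\le\bar w$ and $w_r\le0$.
This proves Eq.~(\ref{eq:apriori}).

The map $v\mapsto F(W)$ sends $S$ into itself.
Its image is equicontinuous at $t>0$ by the H\"older bounds, and at $t=0$ because $0\le W\le\bar w(0,t)\to0$.
The map is continuous for locally uniform convergence, by this compactness and the uniqueness of the linear solution.
The Schauder--Tychonoff theorem gives a fixed point, which is a solution for all times.

\section{Properties of the function $Z$}
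\label{app:B}

The relations $K_0'=-K_1$ and $(xK_1)'=-xK_0$ give~\cite{Abramowitz}
\begin{align}
xZ'=-1+x^2Z^2 .
\label{eq:riccati}
\end{align}
Since $0<K_0<K_1$, we have $Z<1/x$ and $-1<xZ'<0$.
Hence $Z$ decreases, and the last inequality in Eq.~(\ref{eq:Zprop}) follows by integration.

Let $l=\ln(1+1/x)$.
The logarithmic mean of $x$ and $1+x$ lies between their geometric and arithmetic means, so that $\sqrt{x(1+x)}\le1/l\le x+1/2$.
It follows that
\begin{align}
x(Z-l)'=x^2Z^2-\frac{x}{1+x}\le x^2(Z+l)(Z-l).
\end{align}
If $Z-l$ were negative at some point, it would decrease from there on, contrary to $Z-l\to0$ as $x\to\infty$.
Thus, $Z\ge l\ge2/(2x+1)$, and $(xZ)'=Z+x^2Z^2-1\ge(2x+1)^{-2}>0$.

To prove Eq.~(\ref{eq:ZF}), let $Z_1=Z(\sqrt{e^{-\gamma}p})$, $Z_2=\frac12e^{p/4}E_1(p/4)$, and $s=\frac12\ln p$.
Then $dZ_1/ds=-1+e^{-\gamma}pZ_1^2$ and $dZ_2/ds=-1+pZ_2/2$.
The difference $G=Z_1-Z_2$ satisfies
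\begin{align}
\frac{dG}{ds}-e^{-\gamma}p\,(Z_1+Z_2)\,G=pZ_2\left(e^{-\gamma}Z_2-\frac12\right).
\end{align}
The function $Z_2=\frac12\int_0^\infty e^{-pz/4}(1+z)^{-1}dz$ decreases from $\infty$ to $0$.
The right-hand side therefore changes sign once, from positive to negative.
As $p\to0$, both $Z_1$ and $Z_2$ equal $\frac12[\ln(4/p)-\gamma]+o(1)$,~\cite{Abramowitz} and both vanish as $p\to\infty$.
Hence the product of $G$ and the positive bounded factor $\exp[-\int_{-\infty}^se^{-\gamma}p(Z_1+Z_2)\,ds]$ vanishes at both ends, and it first increases and then decreases.
This shows that $G>0$.

\end{document}
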